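\documentclass{llncs}
\usepackage{amsmath,amssymb}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}
\mainmatter
\title{Nested Triangulations with\\ Asymptotically Optimal Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We ask how large the smallest angle can be made in a planar straight-line drawing of a triangulation of maximum degree $d$. For planar 3-trees we show that the worst-case answer is $\Theta(d^{-3/2})$, and that this bound can be attained in linear time. The previous bounds were $\Omega(d^{-2})$ and $O((\log d)^{\epsilon}d^{-3/2})$. More generally, the answer is $\Theta(d^{-3/2})$ for the triangulations whose 4-connected components have degree bounded by a constant, however large these components are and however deeply they are nested. Our upper bound also improves the best known one for planar graphs in general.
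\end{abstract}

\section{Introduction}

Suppose that no vertex of a planar graph has more than $d$ neighbors, and that we must draw the graph with straight edges and no crossings. How sharp an angle can we be forced to use?

The smallest angle between two edges at a common vertex is the \emph{angular resolution} of the drawing~\cite{Formann}. Carlson and Eppstein~\cite{CE} determined its optimum for trees drawn with convex faces, and proposed extending their study to graphs with cycles. We take up triangulations, whose bounded faces are convex in every drawing. In a tree the directions of the edges can be chosen with no thought for their lengths. In a triangulation the law of sines ties them together, and a high degree at one vertex can force small angles at others.

The size of this effect has been in question for over thirty years. Malitz and Papakostas~\cite{MP} used circle packings to draw every planar graph with resolution $\Omega(7^{-d})$. Outerplanar graphs~\cite{MP} and partial 2-trees~\cite{LLMN} admit resolution $\Omega(1/d)$, matching the trivial upper bound. Garg and Tamassia~\cite{GT} showed that some planar graphs allow only $O(\sqrt{\log d}\;d^{-3/2})$, and Miyata~\cite{Miyata} improved this to $O((\log d)^{\epsilon}d^{-3/2})$ for each fixed $\epsilon>0$. Miyata's examples are \emph{planar 3-trees}: they are built from a triangle by repeatedly \emph{stacking} a new vertex in a face and joining it to the three corners. Even for these graphs the best published lower bound is $\Omega(d^{-2})$~\cite{GT} (see also~\cite{Miyata}).

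Planar 3-trees are the first of a sequence of classes. Let $ABC$ be a 3-cycle of a plane triangulation $G$, with at least one vertex inside it. Its \emph{piece} is obtained from the subgraph on and inside $ABC$ by deleting every vertex that lies inside a smaller 3-cycle. A piece is either $K_4$ or a 4-connected triangulation; the pieces are usually called the 4-connected components of $G$. We say that $G$ is \emph{$k$-nested} if every piece has maximum degree at most $k$. The 3-nested triangulations are the planar 3-trees, and every triangulation is $k$-nested for some $k\le d$. A piece may have any number of vertices, and a vertex may belong to many pieces, so for fixed $k$ the degree $d$ is unbounded, and for $k\ge6$ so is the treewidth. Our problem is the following.

\begin{description}
\item[Nested Triangulations With Optimal Angles:]\hfil\\
For fixed $k\ge3$, find the order of the largest angular resolution that can be achieved for all $k$-nested triangulations of maximum degree at most $d$.
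\end{description}

\noindent
Our main result is that the answer is $\Theta(d^{-3/2})$ for every $k$. Thus the exponent in the bound of Garg and Tamassia is exact for these classes, and the logarithmic factor can be removed. Our constants depend on $k$, so we do not determine the order for all planar graphs. What remains is the case of high degree within a single 4-connected piece.

The exponent has a short explanation. When $d$ nested triangles share a corner, the angle there must at some step be split in a ratio of roughly $1:d$. Ceva's theorem passes this imbalance to the two other corners, one of which receives an angle of about $d^{-1/2}$, and that angle may have to hold $d$ further edges. We must show that nothing worse can happen. The obstacle is that one corner can be inherited through as many as $d$ levels of nesting, so we cannot afford to lose even a constant factor per level. As in~\cite{CE}, we will first choose directions by a counting argument, and only then decide how far to go along them.

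Throughout, a \emph{drawing} is a planar straight-line drawing.

\section{Frames}

We begin with the upper bound. The use of nested triangles with Ceva's theorem is due to Garg and Tamassia~\cite{GT}, and the idea of iterating the construction is Miyata's~\cite{Miyata}. We track the constants so that the number of iterations may grow with~$d$.

Fix an integer $m\ge1$. A \emph{frame of level $0$} with \emph{apex} $w$, in a face $wp_0p_1$, is formed by stacking $p_{i+1}$ in $wp_{i-1}p_i$ for $i=1,\dots,2m+2$. To form a \emph{frame of level $j+1$}, start with a frame of level $0$ and add two frames of level $j$ for each $i=3,\dots,m+2$. One goes in the face $wp_{i-1}p_{i+1}$ and has apex $p_{i-1}$. The other goes in the face $p_{i-1}p_ip_{i+1}$ and has apex $p_i$.

\begin{lemma}
\label{lem:degree}
A frame of any level adds at most $4m+2$ edges at its apex, and at most two at each other corner of its face. Its new vertices have degree at most $8m+15$.
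\end{lemma}

\begin{proof}
We use induction on the level. The smaller frames avoid $p_0$ and $p_1$, which therefore gain at most two edges each. The apex gains $2m+2$ edges to the $p_i$, and at most two from each of $m$ smaller frames. Any other $p_i$ has at most five neighbors in the frame of level $0$. It is the apex of at most two smaller frames and another corner of at most three, so its degree is at most $5+2(4m+2)+6$.
\end{proof}

\begin{lemma}
\label{lem:frame}
If a frame of level $j$ is drawn inside its triangle with angular resolution at least $2m^{-3/2}$, then the angle at its apex is at least $g_j=\min(\pi/2,\,2^{j+1}/\sqrt m)$.
\end{lemma}

\begin{proof}
Let $\gamma_i=\angle p_{i-1}wp_i$. The angle $\gamma_{m+3}$ contains more than $m$ faces, so $\gamma_{m+3}\ge2/\sqrt m$. This settles level $0$. Consider a frame of level $j+1$, whose apex angle we may assume to be at most $\pi/2$. For $3\le i\le m+2$, write $a,b,q$ for $p_{i-1},p_i,p_{i+1}$. Ceva's theorem for the point $q$ in the triangle $wab$ gives
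\[
\frac{\sin(\gamma_i-\gamma_{i+1})}{\sin\gamma_{i+1}}
=\frac{\sin\angle qaw}{\sin\angle baq}\cdot\frac{\sin\angle qba}{\sin\angle wbq}.
\]
Each factor on the right has the form $\sin x/\sin x'$ with $x+x'<\pi$, and with $x\ge g_j$ by induction. It is at least $\sin g_j$ if $x\le\pi/2$, and exceeds $1$ otherwise. Since $\sin z\ge2z/\pi$ on $[0,\pi/2]$ and $8/\pi^3>1/4$, we obtain $\gamma_i\ge(1+g_j^2/4)\gamma_{i+1}$. Therefore
\[
\gamma_3\ge\Bigl(1+\frac{mg_j^2}{4}\Bigr)\gamma_{m+3}\ge g_j\sqrt m\cdot\frac2{\sqrt m}=2g_j\ge g_{j+1},
\]
as required.
\end{proof}

\begin{theorem}
\label{thm:upper}
For every $m\ge1$ there is a planar 3-tree of maximum degree at most $8m+15$, all of whose drawings have angular resolution less than $2m^{-3/2}$.
\end{theorem}

\begin{proof}
Take a triangle $XYZ$ and stack one vertex on each side of it. Choose $j$ with $g_j=\pi/2$, and put a frame of level $j$ in each of the six faces, so that on either side each of $X,Y,Z$ is the apex of one frame. The degree bound follows from Lemma~\ref{lem:degree}. The graph is 3-connected, so in any drawing one of the two sides lies inside $XYZ$. With resolution $2m^{-3/2}$ or more, Lemma~\ref{lem:frame} would give $XYZ$ three angles of at least $\pi/2$.
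\end{proof}

\section{Drawing a Single Piece}

For the lower bound we need to draw a piece inside a prescribed polygon. A \emph{near-triangulation} is a plane graph whose outer face is bounded by a simple cycle and whose other faces are triangles. A \emph{chord} is an inner edge joining two outer vertices. We use three published results.

\begin{description}
\item[Malitz and Papakostas~\cite{MP}.]
Every planar graph of maximum degree at most $k$ has a drawing whose angular resolution is at least a positive constant depending only on $k$.
\item[Floater~\cite{Floater}.]
Place the outer cycle of a near-triangulation as a strictly convex polygon. If every other vertex is a convex combination of its neighbors, with positive weights, then the placement is a drawing.
\item[Tutte~\cite{Tutte}, in the form of~\cite{GGT}.]
Place the outer cycle of a 3-connected plane graph as a convex polygon, angles of $\pi$ being allowed. If every other vertex is the average of its neighbors, then the placement is a drawing with strictly convex inner faces.
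\end{description}

\noindent
In the first result we may prescribe the outer face of a triangulation: glue two copies along that face, draw the result, and keep the copy that lies inside. In the other two, the positions are the unique solution of a linear system. From now on, $c$ denotes a positive constant that depends only on $k$ (and on $\psi$ in Lemma~\ref{lem:flat}) and may change from one occurrence to the next.

\begin{lemma}
\label{lem:strict}
Let $N$ be a near-triangulation whose maximum degree and number of outer vertices are at most $k$. Place its outer cycle as a strictly convex polygon of diameter at most $1$, in which every three vertices span area at least $a$. This placement extends to a drawing of $N$ with all face angles at least $ca$.
\end{lemma}

\begin{proof}
Join a new vertex $o$ to all outer vertices of $N$, obtaining a triangulation $T$. Let $p$ be a drawing of $T$ of diameter $1$, with angles at least $c$ and with $o$ on the outer face. Write each inner vertex of $N$ as a positive convex combination of its neighbors in $p$. Call a function on the vertices of $N$ \emph{harmonic} if it satisfies the same equations. Let $q$ be the harmonic extension of the given polygon, which is a drawing by Floater's theorem. After translation, the coordinates of $p$ and $q$ are harmonic functions with values in $[-1,1]$.

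Let $f$ be any harmonic function with values in $[-1,1]$, and let $e$ be a unit vector. For $|t|<a/2$, the placement $q+tfe$ is harmonic and its boundary is still strictly convex, so it is a drawing with the same orientation. If we interpolate $f$ linearly on a face of $q$, the area of that face is multiplied by $1+t\,\partial_ef$. Hence the gradient of $f$ on each face of $q$ has length at most $2/a$.

The same argument applies to $p$, with $f(o)=0$. The edges at the neighbors of $o$ have length at least $c$, because they can be reached from an outer edge of $T$ through boundedly many triangles with angles at least $c$. So for $|t|<c$, in the placement $p+tfe$, the outer triangle of $T$ keeps its orientation, and the remaining neighbors of $o$ stay strictly inside the convex hulls of their own neighbors. The inner vertices of $N$ remain convex combinations of their neighbors. Floater's theorem applies to $T$, and the gradient of $f$ on each face of $p$ has length at most $1/c$.

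Now take $f$ to be each coordinate in turn. The linear map from a face of $N$ in $p$ to the same face in $q$ has norm at most $1/c$, and its inverse has norm at most $4/a$. It therefore multiplies every angle by at least $ca$.
\end{proof}

We will also need polygons with straight sides that are unevenly subdivided. The next proof uses a fact familiar from morphing~\cite{Morph}: when points move parallel to one line, the areas they span change linearly.

\begin{lemma}
\label{lem:flat}
Let $N$ be a near-triangulation with maximum degree at most $k$ and at most $2k$ outer vertices. Let $Q$ be a triangle or convex quadrilateral with angles in $[\psi,\pi-\psi]$ and with sides at least $\psi$ times its diameter. Place the outer cycle of $N$ along the boundary of $Q$, with a vertex at each corner, so that every outer edge takes up at least a fraction $\rho$ of its side and no chord lies along a side. This placement extends to a drawing of $N$ with all face angles at least $c\rho^4$.
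\end{lemma}

\begin{proof}
Scale $Q$ to diameter $1$. Let $S$ be the subgraph induced by the outer vertices and their neighbors; it has bounded size. The chords cut $S$ into parts, and we claim that each part is a triangle or is 3-connected. The neighbors within a part of one of its boundary vertices $u$ form a path between the two boundary neighbors of $u$, with no other boundary vertex on it. Delete any two vertices. An inner vertex that has lost all its boundary neighbors lies on such a path, and can follow it in one of the two directions to a surviving boundary vertex. If the boundary has been cut into two arcs, the path around one of the deleted vertices joins them. This proves the claim.

Place every inner vertex of $S$ at the average of its neighbors in $S$. By Tutte's theorem, applied to each part, all inner faces of $S$ are strictly convex. Consider the signed area spanned by three vertices of one face, taken in their order around it. This area is positive, and by continuity it is nonnegative if we allow outer edges of length zero. When each side of $Q$ is divided equally it is at least $c$, because there are finitely many graphs $S$ and the possible shapes of $Q$ form a compact set.

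Sliding the vertices along one side of $Q$ moves all vertices of $S$ parallel to that side, so the area is an affine function of the subdivision of each side separately. Each given subdivision is an average, with weights $\rho$ and $1-\rho$, of the equal subdivision and one with nonnegative gaps. There are at most four sides, so the area is at least $c\rho^4$. Finally, we draw the part of $N$ inside each face of $S$ by Lemma~\ref{lem:strict}, with $k$ replaced by a bound on the size of $S$.
\end{proof}

We will apply this lemma to pieces from which one or two outer vertices have been removed. Let $H\ne K_4$ be the piece of $ABC$. It has no separating triangle. Consequently, the neighbors of $A$ form a path from $B$ to $C$ with at least three edges, and no two nonconsecutive vertices of this path are adjacent except its ends. Also, $A$ and $B$ have exactly two common neighbors. The same holds with the corners permuted. Thus $H-A$ and $H-A-B$ are near-triangulations, and the neighbors of a removed corner may be placed along straight sides.

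\section{Roomy Triangles}

Fix $k$, and let $G$ be a $k$-nested plane triangulation of maximum degree at most $d$. We use four constants: $L$ and $M$ are large in terms of $k$, then $K$ is large in terms of $k$ and $M$, and finally $\epsilon$ is small in terms of $K$. Put
\[
\phi=\frac{\epsilon}{\sqrt d},\qquad\theta=\frac{\phi}{Ld},\qquad W(n)=2n-n^{9/10}.
\]
Our drawing will have angular resolution at least $\theta$. Note that $n\le W(n)\le2n$.

Consider a 3-cycle of $G$ whose vertices have been placed. For a corner $X$, let $n_X\le d$ be the number of faces of $G$ inside the cycle that are incident to $X$. We maintain two kinds of triangle.

\begin{itemize}
\item A triangle is \emph{roomy} if the angle at each corner $X$ is at least $\phi\,n_X/d$.
\item A triangle is a \emph{needle} with apex $A$ if, with $m=n_A$, the angle at $A$ lies between $\theta W(m)$ and $\phi$, and the angle at each other corner $X$ is at least
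\[
K\phi\sqrt m+M\phi\,n_X/d.
\]
\end{itemize}

\noindent
In a roomy triangle every corner has a constant factor to spare. The apex of a needle has almost nothing to spare, and in exchange its base must not be too nearly parallel to its sides. An angle of $\phi$ suffices at any corner of a roomy triangle. A base angle of $K\phi\sqrt m+M\phi$ suffices in any needle; this is at most $(K+M)\epsilon$, which we take to be less than $\pi/24$. A face of $G$ of either kind has all its angles at least $\theta$.

\begin{lemma}
\label{lem:cut}
Suppose that both base angles of a triangle are at least $\psi$. A segment making up a fraction $t$ of the base forms, with the apex, a triangle whose base angles are at least $\psi$ and whose apex angle is at least $t\sin^2\psi$ times the original one.
\end{lemma}

\begin{proof}
A line from the apex meets the base at an angle $\chi\in[\psi,\pi-\psi]$. As its foot moves along the base, it turns at a rate proportional to $\sin^2\chi$.
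\end{proof}

\begin{lemma}
\label{lem:roomy}
If a roomy triangle is not a face of $G$, we can place some of the vertices inside it so as to divide it into roomy triangles, needles, and one face of $G$ with angles at least $\theta$.
\end{lemma}

\begin{proof}
Call the triangle $ABC$, with its largest angle at $C$, and put $z_0=C$. As long as $ABz_{i-1}$ is not a face of $G$, let $H_i$ be its piece, and let $ABz_i$ be the inner face of $H_i$ on the edge $AB$. The process ends with a face $ABz_r$ of $G$. For $i\le r$, let $a_i$ count the faces of $G$ at $A$ that lie inside $ABz_{i-1}$ and outside $ABz_i$. Define $b_i$ in the same way at $B$, and put $a_{r+1}=b_{r+1}=1$. Then $\sum a_i=n_A$ and $\sum b_i=n_B$.

Let the bisector of the angle at $C$ meet $AB$ at $Z$. Place $z_1,\dots,z_r$ in order on $CZ$, so that the $i$th of the $r+1$ segments takes up the fraction
\[
\frac12\Bigl(\frac{a_i}{n_A}+\frac{b_i}{n_B}\Bigr).
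\]
Both triangles $ACZ$ and $BCZ$ have angles at least $\pi/6$ at $C$ and at $Z$. By Lemma~\ref{lem:cut}, the triangle $Az_{i-1}z_i$ has base angles at least $\pi/6$ and apex angle at least $\phi a_i/(8d)$, and likewise for $B$. The face $ABz_r$ has angles at least $\phi/(8d)\ge\theta$.

If $H_i=K_4$, it is now drawn. Otherwise, take the rhombus with diagonal $z_{i-1}z_i$ whose sides make angles of $\pi/12$ with this diagonal. Let $y$ be its corner on the side of $A$; this point lies inside $Az_{i-1}z_i$. The line $Ay$ crosses the diagonal at an angle of at least $\pi/6$, and therefore within its middle half. So the triangles $Az_{i-1}y$ and $Ayz_i$ have apex angles at least $c\phi a_i/d$ and base angles at least $\pi/12$. Place the neighbors of $A$ in $H_i-B$ along the path $z_{i-1}yz_i$, one of them at $y$, with each side equally divided. Treat $B$ symmetrically, and draw $H_i-A-B$ in the rhombus by Lemma~\ref{lem:flat}.

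The faces of $H_i$ in the rhombus have angles at least $c\ge\phi$, and so are roomy. By Lemma~\ref{lem:cut}, each face of $H_i$ at $A$, other than $ABz_i$, has base angles at least $\pi/12$ and apex angle at least $c\phi a_i/d$. For large $L$ the latter is at least $2\theta a_i\ge\theta W(a_i)$. Such a face is a needle if its apex angle is at most $\phi$, and is roomy otherwise. The same holds at $B$.
\end{proof}

\section{Needles}

It remains to subdivide a needle $ABC$ that is not a face of $G$. Let its apex be $A$ and its angles be $\alpha,\beta,\gamma$, named so that $\beta\le\gamma$. Scale it so that $|BC|=1$, and put $m=n_A$. Then $\beta<\pi/2$, $\gamma\ge\pi/4$, and
\begin{equation}
\label{eq:sine}
\sin\gamma\ge\sin\beta\ge0.99\,K\phi\sqrt m.
\end{equation}

Let $H$ be the piece of $ABC$, and let $B=v_0,v_1,\dots,v_t=C$ be the neighbors of $A$ in $H$. We call $Av_{i-1}v_i$ the $i$th \emph{slot}, and let $m_i$ count the faces of $G$ at $A$ inside it. As in the heavy path methods used for drawing trees~\cite{Heavy}, we single out a slot $h$ with $m_h$ maximum. This slot is \emph{heavy}, and the others are \emph{light}. Put $\ell=m-m_h\ge1$. Every light slot has $m_i\le\min(\ell,m/2)$.

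We first choose the directions of the edges at $A$. The lower-order term in $W$ provides a small surplus, which prevents any light slot from being too much narrower than the others.

\begin{lemma}
\label{lem:shares}
We can divide $\alpha$ into angles $\alpha_i\ge\theta W(m_i)$ whose bounding rays cut $BC$ into segments of lengths $\sigma_1,\dots,\sigma_t$ with
\[
\sigma_h\ge\frac1{4k},\qquad\sigma_i\ge\frac{c\,\ell^{9/10}}m\quad(i\ne h),\qquad\sum_{i\ne h}\sigma_i\le\frac{6\ell}m.
\]
\end{lemma}

\begin{proof}
We have
\[
W(m)-\sum_iW(m_i)=\sum_im_i\bigl(m_i^{-1/10}-m^{-1/10}\bigr)
\ge(1-2^{-1/10})\sum_{i\ne h}m_i^{9/10}\ge\frac{\ell^{9/10}}{15}.
\]
Give each light slot the share $W(m_i)+\ell^{9/10}/(15k)$, and give the heavy slot the rest of $W(m)$, which is at least $W(m_h)$. Divide $\alpha$ in proportion to the shares. Then $\alpha_i\ge\theta W(m_i)$. The heavy slot receives at least the fraction $1/(2k)$ of $\alpha$. Each light slot receives at least $\ell^{9/10}/(30km)$, and together they receive at most $3\ell/m$.

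A ray from $A$ meets $BC$ at an angle whose sine lies between $\sin\beta$ and $\sin\beta+\phi$. By~(\ref{eq:sine}) these bounds are nearly equal, so $\sigma_i$ is within a factor of two of $\alpha_i/\alpha$.
\end{proof}

We will place $v_i$ on the $i$th ray. To choose how far along it, put
\[
\eta=M\phi\,\ell^{2/5},
\]
and use affine coordinates in which $B=(0,0)$, $C=(1,0)$ and $A=(0,R)$, where $\eta R$ is the distance from $A$ to the line $BC$. The point $(x,y)$ has Euclidean position $(x+y\eta\cot\beta,\;y\eta)$. By~(\ref{eq:sine}),
\[
\eta\le M\epsilon,\qquad\frac{\eta}{\sin\beta}\le\frac{2M}K,\qquad
R=\frac{\sin\beta\sin\gamma}{\eta\sin\alpha}\ge\frac{K^2}{2M}.
\]
So the first two quantities are as small as we please, and $R$ is as large as we please. We call an angle measured in the new coordinates \emph{apparent}. The map to Euclidean coordinates has determinant $\eta$ and squared norm at most $2$. Hence
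\begin{equation}
\label{eq:apparent}
\text{an apparent angle $\chi$ has true size at least $\eta\chi/2$.}
\end{equation}
Let $s_i=\sigma_1+\dots+\sigma_i$. The point at height $y$ on the $i$th ray is
\[
P_i(y)=\bigl(s_i(1-y/R),\;y\bigr).
\]

\begin{lemma}
\label{lem:light}
Let $X$ be $B$ or $C$, and let $P=P_j(y)$ with $0<j<t$ and $0<y\le6$. Suppose that all slots between $X$ and the $j$th ray are light, and place their base vertices where their rays meet the segment $XP$. Then each of these slots is a needle, and its base takes up at least the fraction $c\,\ell^{-1/10}$ of $XP$.
\end{lemma}

\begin{proof}
Central projection from $A$ maps $XP$ into $BC$, and changes ratios of lengths by a factor of at most $(1-6/R)^{-2}$. So the last claim follows from Lemma~\ref{lem:shares}, as do the bounds on the apex angles.

Let $Y$ be the other end of $BC$. Then $P=X+s(Y-X)+(y/R)(A-X)$ for some $s\ge c\,\ell^{9/10}/m$. The Euclidean distance from $P$ to the line $AX$ is at least $s\sin\beta$. Since $|AX|\le|AB|=\eta R/\sin\beta$, we also have $|XP|\le s+6\eta/\sin\beta$. Therefore
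\[
\frac1{\sin\angle AXP}\le\frac1{\sin\beta}+\frac{6\eta}{s\sin^2\beta}
\le\frac1{0.99\,K\phi\sqrt m}+\frac{M}{cK^2\phi\sqrt\ell}.
\]
For a light slot $i$ we have $m_i\le\min(\ell,m/2)$, so for large $K$ the right side is at most $0.8/(K\phi\sqrt{m_i})$. Each base angle of the slot is within $\alpha\le\phi$ of $\angle AXP$ or of its supplement. It is therefore at least
$1.25\,K\phi\sqrt{m_i}-\phi\ge K\phi\sqrt{m_i}+M\phi$.
\end{proof}

The heavy slot needs more care, because its count $m_h$ may be barely smaller than $m$. If it does not contain $B$, we tilt its base so as to enlarge the smaller base angle. If it does contain $B$, we must reduce that angle, and we pay for the reduction with the faces that are cut off. In both cases we write $f=\sigma_h$, so that $1/(4k)\le f\le1$.

\begin{lemma}
\label{lem:tilt}
If $h>1$, then $H$ can be drawn in $ABC$ so that every slot is a needle and every other inner face is roomy.
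\end{lemma}

\begin{proof}
Let $y=4$ if $h<t$, and $y=0$ if $h=t$. Place $v_{h-1}$ at $P_{h-1}(y+2f)$ and $v_h$ at $P_h(y)$; when $h=t$, the latter point is $C$. Place the other $v_i$ on the segments $Bv_{h-1}$ and $Cv_h$, as in Lemma~\ref{lem:light}. All light slots are then needles.

Up to an error of $6/R$, the corners of $Q=Bv_{h-1}v_hC$ have coordinates
\[
(0,0),\qquad(s_{h-1},\,y+2f),\qquad(s_h,\,y),\qquad(1,0).
\]
In the polygon with these corners the left side has slope at least $2f$, the top has slope $-2$, and the right side, if there is one, has slope at most $-4$. All sides have length between $f$ and $7$. Thus, for large $R$, the polygon $Q$ satisfies the hypotheses of Lemma~\ref{lem:flat} in the new coordinates, with $\psi$ depending only on $k$ and with $\rho=c\,\ell^{-1/10}$. We draw $H-A$ in $Q$ with apparent angles at least $c\,\ell^{-2/5}$. By~(\ref{eq:apparent}), the true angles are at least $cM\phi\ge\phi$, so these faces are roomy.

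The Euclidean vector from $v_{h-1}$ to $v_h$ is $f\cdot(\xi,-2\eta)$, where
\[
\xi=1+\frac{2s_{h-1}-y}R-2\eta\cot\beta
\]
lies between $0.9$ and $1.1$. This vector is turned clockwise from $BC$ by an angle between $\eta$ and $3\eta$. The direction from $v_{h-1}$ to $A$ is turned counterclockwise from $BC$ by an angle between $\beta$ and $\beta+\alpha$. So the angle of the heavy slot at $v_{h-1}$ is at least $\beta+\eta\ge K\phi\sqrt m+M\phi$. Its angle at $v_h$ is at least $\pi-\beta-2\alpha-3\eta\ge\pi/4$. The heavy slot is therefore a needle.
\end{proof}

\begin{lemma}
\label{lem:shave}
If $h=1$, then $H$ can be drawn in $ABC$ so that every slot is a needle and every other inner face is roomy.
\end{lemma}

\begin{proof}
Let $n'$ count the faces of $G$ at $B$ that are inside $ABC$ and outside the heavy slot. Put
\[
s=1-f\le\frac{6\ell}m,\qquad\nu=\frac{n'}{d\,\ell^{2/5}},\qquad y=\frac{f(s+\nu)}2\le1.
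\]
Place $v=v_1$ at $P_1(y)$, and the other $v_i$ on $Cv$ as in Lemma~\ref{lem:light}. All light slots are then needles.

The tangent of the apparent angle $CBv$ is
\[
\frac{y}{f(1-y/R)}=\frac{s+\nu}{2(1-y/R)}.
\]
The tangent of the true angle is at most $\eta$ times this. Hence the true angle is at most
\[
\eta(s+\nu)\le\frac{6M\phi\,\ell}{\sqrt m}+\frac{M\phi\,n'}d
\le K\phi\bigl(\sqrt m-\sqrt{m_1}\bigr)+\frac{M\phi\,n'}d,
\]
where we used $\ell^{2/5}\le\sqrt m$, $\sqrt m-\sqrt{m_1}\ge\ell/(2\sqrt m)$ and $K\ge12M$. The heavy slot thus retains at $B$ an angle of at least $K\phi\sqrt{m_1}+M\phi(n_B-n')/d$, which is what it needs. Its angle at $v$ exceeds $\gamma\ge\pi/4$, so it is a needle.

We draw $H-A$ in $BvC$, working in the new coordinates. By the formula above, the apparent angle of this triangle at $B$ lies between $\nu/4$ and $\pi/3$. Its apparent angle at $C$ has cotangent $s/y+f/R\le2/f+1$, and so lies between $c$ and $\pi/2$. Its apparent angle at $v$ is therefore at least $\pi/6$.

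If $H=K_4$, there is nothing more to place. Otherwise let $BCz$ be the inner face of $H$ on the edge $BC$, and put $z$ at the incenter of $BvC$ in the new coordinates. Space the neighbors of $B$ from $v$ to $z$ equally on the segment $vz$. The triangle $vCz$ has apparent angles at least $c$, so Lemma~\ref{lem:flat} draws $H-A-B$ in it with apparent angles at least $c\,\ell^{-2/5}$. The remaining faces are $BCz$ and the subdivisions of $Bvz$. By Lemma~\ref{lem:cut}, they have apparent angles at least $c\nu$ at $B$, and at least $c$ elsewhere.

In either case,~(\ref{eq:apparent}) shows that the faces of $H-A$ have true angles at least $cM\phi\,n'/d$ at $B$, and at least $cM\phi$ elsewhere. For large $M$ they are roomy.
\end{proof}

The constants $c$ in this section do not depend on $M$, provided that $K$ is large enough in terms of $M$. So the constants can indeed be chosen in the order stated, and we can assemble the drawing.

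\begin{theorem}
\label{thm:lower}
For every $k$ there is a constant $c_k>0$ such that every $k$-nested plane triangulation of maximum degree at most $d$ has a drawing with angular resolution at least $c_kd^{-3/2}$. For an $n$-vertex planar 3-tree, such a drawing can be found with $O(n)$ arithmetic and trigonometric operations on real numbers.
\end{theorem}

\begin{proof}
Draw the outer face as an equilateral triangle, which is roomy. Subdivide any roomy triangle that is not a face by Lemma~\ref{lem:roomy}, and any needle that is not a face by Lemma~\ref{lem:tilt} or~\ref{lem:shave}. Each step places at least one vertex. When the process ends, every inner face of $G$ is drawn with angles at least $\theta=(\epsilon/L)\,d^{-3/2}$.

For a planar 3-tree all pieces are copies of $K_4$, so Lemma~\ref{lem:flat} is not needed. The counts $n_X$ for all triangles are found by one bottom-up pass over the stacking order. Each vertex is then placed with a constant number of operations.
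\end{proof}

Every planar 3-tree is $k$-nested for all $k\ge3$. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore combine to solve our problem.

\begin{theorem}
For every fixed $k\ge3$, the worst-case optimal angular resolution of $k$-nested triangulations of maximum degree at most $d$ is $\Theta(d^{-3/2})$. In particular, this is the order for planar 3-trees.
\end{theorem}

\section{Future Work}

We have shown that high degrees arising from separating triangles cost a factor of order $\sqrt d$ in the worst case, relative to the trivial bound $2\pi/d$. We conjecture that $\Theta(d^{-3/2})$ is the correct order for all planar graphs. Our proof does not establish this: the constant $c_k$ comes from the theorem of Malitz and Papakostas and from a compactness argument, and gives nothing useful when $k$ is comparable to $d$. A natural next step would be to let pieces meet along separating cycles of bounded length, with the aim of covering planar graphs of bounded treewidth.

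The proof of Theorem~\ref{thm:upper} uses separating triangles to trap many edges in a thin corner. It would be interesting to know whether 4-connected triangulations, in which this cannot be done in the same way, always admit angular resolution $d^{-1-o(1)}$.

Finally, our drawings are optimal only in the worst case, and only up to a constant factor. For trees with convex faces, the optimum for each input is given by a simple count~\cite{CE}. Is there a count of nested frames that determines the optimal angular resolution of each planar 3-tree to within a constant factor?

\raggedright
\end{document}
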